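\documentclass[authoryear,nopreprintline]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{assumption}[lemma]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\textnormal{d}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Mp}{\mathcal{M}_1(S)}
\newcommand{\jumps}{\mathcal{J}}
\newcommand{\tv}[1]{\lVert #1\rVert_{\mathrm{TV}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

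\begin{document}

\begin{frontmatter}
\title{A short proof of the mean-field limit for interacting multi-type
birth-death processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multi-type birth-death processes that interact through their empirical
distribution serve as models of competing lineages in phylodynamics.
DeWitt, Evans, Hiesmayr and Hummel showed that, as the number of lineages
grows, this distribution converges to the unique solution of a nonlinear
forward equation. The rates are unbounded and no moments are assumed, and their
proof relies on two auxiliary particle systems, tightness, and martingale
problems. We derive the whole theorem from Doob's inequality and one
deterministic differential inequality. The latter controls the mass that two
approximate solutions have in common, weighted by a linear cutoff. It yields
existence, uniqueness and convergence together, with an explicit error bound and
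under slightly weaker hypotheses.
\end{abstract}
\end{frontmatter}

\section{Introduction}

\subsection{Birth-death processes in a mean field}

A \emph{multi-type birth-death process} (MTBDP) records how many particles of
each of $D$ types are alive in a lineage whose members divide, die and mutate.
To describe competition among B-cell lineages, \citet{DeWitt2023} let the rates
of each of $N$ such lineages depend on its own state and on the empirical
distribution of all $N$ states. Their main theorem (Theorem~2.5 there) says that
the associated nonlinear forward equation has exactly one solution, and that the
empirical distribution converges to it as $N\to\infty$. This paper gives a short
and elementary proof.

\subsection{Unbounded rates are the obstacle}

If a lineage had only finitely many states, the classical fluid limit argument
would apply \citep{Kurtz1970,Darling2008}. The empirical distribution solves the
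limiting equation up to a small martingale, and Gronwall's inequality does the
rest. Here the rates grow linearly with the size of a lineage, so the drift is
not Lipschitz in total variation. It need not even be summable, since the
initial distribution may have infinite mean.

\citet{DeWitt2023} respond by freezing large lineages. They obtain the limit of
the frozen system from a convergence theorem for martingale problems, and they
use a dominating system of Yule-type processes to prove tightness and to remove
the freezing.

Two other methods have been used for related models. The closest earlier results
are those of \citet{Barbour2008,Barbour2012}, who treat population processes with
countably many types as Lipschitz perturbations of a linear semigroup on a
weighted $\ell_1$ space. They obtain nearly optimal error bounds, but require at
least a first moment. The second method constructs the nonlinear process by a
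fixed point argument and couples the system to independent copies of it
\citep{Sznitman1991,Graham1992}. \citet{Wang2025} carry this out for single-type
birth-death processes under Wasserstein conditions on the rates, assuming a
second moment for propagation of chaos.

\subsection{The overlap of two flows}

We keep the classical argument and change the quantity to which Gronwall's
inequality is applied. The total variation distance between probability measures
$\mu$ and $\mu'$ is one minus the mass of their \emph{overlap}, the pointwise
minimum $\mu\wedge\mu'$. We use instead
\[
1-\int w\,\dd(\mu\wedge\mu'),
\]
where the cutoff $w$ falls linearly to zero with the size of a lineage. This
quantity dominates the total variation distance, yet involves only finitely many
states. Along two solutions it grows for two reasons: the solutions feel
different rates, and their common mass moves to larger sizes. The bounds on these
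two effects add up to a constant times the quantity itself, and the constant does
not depend on where we cut off. Hence no separate tail estimate is needed.

The ingredients have precedents. Deducing existence and uniqueness from a
comparison of approximate solutions is classical for ordinary differential
equations \citep[Chapter~1]{Coddington1955}. Differentiating a truncated, weighted
$\ell_1$ distance coordinate by coordinate is a standard way to prove uniqueness
for kinetic equations; see \citet{Ball1990} and, for a recent mean-field example,
\citet{Koutsimpela2026}. \citet{Norris1999} controls coagulation equations through
truncated lower bounds and the mass they lose, and \citet{Hairer2011} merge total
variation and a Lyapunov function into one distance. Our contribution is the
observation that the weighted overlap satisfies a closed inequality from which
the entire theorem follows.

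\subsection{Structure of the paper}

Section~\ref{sec:theory} sets up the model and states the theorem and its
corollary on focal processes. Both are proved in Section~\ref{sec:proofs}, which
uses no result of \citet{DeWitt2023}. Section~\ref{sec:discussion} compares the
argument with the earlier ones and notes its limits.

\section{Theoretical results: the mean-field limit with an error bound}
\label{sec:theory}

Write $[D]\coloneqq\{1,\dots,D\}$. The state of a lineage is a vector
$\by\in S\coloneqq\N_0^D$, and its size is $\by_\bullet\coloneqq\sum_i y_i$. Let
$\Mp$ be the set of probability measures on $S$. We abbreviate
$\mu_\by\coloneqq\mu(\{\by\})$ and $\pair{\mu}{f}\coloneqq\sum_\by\mu_\by f(\by)$.
The space $\Mp$ is complete for the distance
\begin{equation}\label{eq:tv}
\tv{\mu-\mu'}\coloneqq\tfrac12\sum_{\by\in S}|\mu_\by-\mu'_\by|
=1-\pair{\mu\wedge\mu'}{1}.
\end{equation}
By Scheff\'e's lemma, convergence in this distance to an element of $\Mp$ is
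equivalent to convergence of every coordinate, and so to weak convergence.

A lineage in state $\by$ that sees the distribution $\mu$ jumps to $\by+\bh$ at
rate $q_\bh(\by,\mu)\ge0$. With $\be_i$ the $i$th unit vector, the possible jumps
are births, deaths and mutations, with rates
\[
q_{\be_i}=b^i,\qquad q_{-\be_i}=d^i,\qquad q_{\be_k-\be_i}=m^{i,k}
\qquad(i,k\in[D],\ i\neq k).
\]
Let $\jumps$ be the set of these $D(D+1)$ jump vectors. The rates $b^i$, $d^i$ and
$m^{i,k}$ vanish when $y_i=0$, so no jump leaves $S$. Any term below that refers
to a state outside $S$ is read as zero.

\begin{assumption}\label{ass:rates}
For some $L<\infty$ and all $\bh\in\jumps$, $\by\in S$ and $\mu,\mu'\in\Mp$,
\begin{enumerate}[label=(\textbf{A.\arabic*}),leftmargin=*]
\item\label{ass:growth} $q_\bh(\by,\mu)\le L(\by_\bullet+1)$,
\item\label{ass:lip} $|q_\bh(\by,\mu)-q_\bh(\by,\mu')|\le L\tv{\mu-\mu'}$.
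\end{enumerate}
\end{assumption}

This assumption is in force throughout, and we put $K\coloneqq LD(D+1)$.

For $\bz\in S^N$ let $\pi_\bz\coloneqq\frac1N\sum_{j=1}^N\delta_{\bz_j}$. The
finite system $\bZ^N=(\bZ^N_1,\dots,\bZ^N_N)$ is the Markov chain on $S^N$ whose
$j$th coordinate jumps by $\bh$ at rate $q_\bh(\bz_j,\pi_\bz)$. If it starts with
$n_0$ particles, its total rate after $n$ jumps is at most $K(n_0+n+N)$. The
reciprocals of these bounds are not summable, so the chain does not explode. Its
\emph{empirical measure process} is $\Pi^N(t)\coloneqq\pi_{\bZ^N(t)}$.

The limiting equation is
\begin{equation}\label{eq:ode}
v(0)=\nu,\qquad v_\by'(t)=F_\by(v(t))\quad(\by\in S,\ t\ge0),
\end{equation}
where
\[
F_\by(\mu)\coloneqq\sum_{\bh\in\jumps}
\big[\mu_{\by-\bh}\,q_\bh(\by-\bh,\mu)-\mu_\by\,q_\bh(\by,\mu)\big].
\]
By Assumption~\ref{ass:rates}, each $F_\by$ is bounded and continuous on $\Mp$.
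A \emph{solution} is any map $v:\R_+\to\Mp$ whose coordinates are differentiable
and satisfy \eqref{eq:ode}.

For $\kappa\in\N$ define the cutoff
\[
w_\kappa(\by)\coloneqq\Big(1-\frac{\by_\bullet+1}{\kappa+1}\Big)^{+}.
\]
It vanishes outside $I_\kappa\coloneqq\{\by\in S:\by_\bullet<\kappa\}$, a set with
at most $\kappa^D$ elements. Dominated convergence gives
\begin{equation}\label{eq:tail}
\pair{\nu}{1-w_\kappa}\xrightarrow{\kappa\to\infty}0
\qquad\text{for every }\nu\in\Mp.
\end{equation}

\begin{theorem}[Mean-field limit]\label{thm:conv}
Suppose that $\Pi^N(0)=\nu^N$ is deterministic and $\nu^N\to\nu\in\Mp$. Then
\eqref{eq:ode} has exactly one solution $v$, and $v$ is continuous. For all $T>0$
and $\kappa,N\in\N$,
\begin{multline}\label{eq:bound}
\E\Big[\sup_{t\le T}\tv{\Pi^N(t)-v(t)}\Big]\\
\le e^{KT}\Big(\tv{\nu^N-\nu}+\pair{\nu}{1-w_\kappa}
+2(\kappa+1)^{D+3/2}\sqrt{KT/N}\Big).
\end{multline}
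In particular, the left side tends to $0$ as $N\to\infty$, and $\Pi^N$ converges
in distribution to $v$ in the Skorohod space $D(\R_+,\Mp)$.
\end{theorem}

\begin{remark}
This contains Theorem~2.5 of \citet{DeWitt2023}, whose equation~(1) is
\eqref{eq:ode} with the three kinds of jump written out. They assume in addition
that the rates are Lipschitz in $\by$, and that $\bZ^N(0)$ is uniform on
$\{\bz:\pi_\bz=\nu^N\}$. They state the vanishing of the rates at $y_i=0$ for
empirical measures $\mu$ that charge $\by$. Such measures are dense in $\Mp$, so
by \ref{ass:lip} their condition is the same as ours.
\end{remark}

Their Corollary~2.7 also follows, with convergence in total variation.

\begin{corollary}[Focal processes]\label{cor:focal}
In Theorem~\ref{thm:conv}, let $\bZ^N(0)$ be uniform on $\{\bz:\pi_\bz=\nu^N\}$.
Let $\bZ_1^\infty,\bZ_2^\infty,\dots$ be independent MTBDPs with initial law $\nu$
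that jump from $\by$ to $\by+\bh$ at rate $q_\bh(\by,v(t))$ at time $t$. For each
$k\in\N$ and $T>0$, the law of $(\bZ^N_1,\dots,\bZ^N_k)$ on $[0,T]$ converges in
total variation to that of $(\bZ^\infty_1,\dots,\bZ^\infty_k)$. Consequently these
processes converge in distribution in $D(\R_+,S^k)$, and $\bZ_1^\infty(t)$ has law
$v(t)$.
\end{corollary}

\section{Proofs of the main results}\label{sec:proofs}

We first check that $\Pi^N$ nearly solves \eqref{eq:ode}. We then state a
stability estimate for approximate solutions, deduce the theorem from it, and
prove the estimate. The corollary comes last.

\subsection{The finite system as an approximate solution}

For a c\`adl\`ag path $u:\R_+\to\Mp$ set
\[
\hat u_\by(t)\coloneqq u_\by(0)+\int_0^tF_\by(u(s))\,\dd s,
\qquad
R_{\kappa,T}(u)\coloneqq\sum_{\by\in I_\kappa}\sup_{t\le T}
|u_\by(t)-\hat u_\by(t)|.
\]
The \emph{residual} $R_{\kappa,T}(u)$ is non-decreasing in $\kappa$ and in $T$.

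We use the standard consequence of Dynkin's formula and Doob's $L^2$ inequality
\citep[see][Section~8]{Darling2008}. Let $X$ be a non-explosive Markov chain on a
countable set, with jump rates $a(z,z')$ and generator $A$. If $g$ and
$z\mapsto\sum_{z'}a(z,z')|g(z')-g(z)|$ are bounded, then
$M(t)\coloneqq g(X(t))-g(X(0))-\int_0^tAg(X(s))\,\dd s$ is a martingale and
\begin{equation}\label{eq:doob}
\E\Big[\sup_{t\le T}M(t)^2\Big]
\le4T\sup_z\sum_{z'}a(z,z')\big(g(z')-g(z)\big)^2.
\end{equation}

\begin{lemma}[Small residual]\label{lem:residual}
For all $T>0$ and $\kappa,N\in\N$,
\[
\E\big[R_{\kappa,T}(\Pi^N)\big]\le2\kappa^D\sqrt{K(\kappa+1)T/N}.
\]
\end{lemma}

\begin{proof}
Fix $\by\in I_\kappa$, and take $X=\bZ^N$ and $g(\bz)=\pi_\bz(\{\by\})$. The
function $g$ rises by $1/N$ when a lineage enters $\by$, falls by $1/N$ when one
leaves $\by$, and is otherwise unchanged. Thus $Ag(\bz)=F_\by(\pi_\bz)$ and
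$M=\Pi^N_\by-\hat\Pi^N_\by$. A lineage about to enter or leave $\by$ has size at
most $\kappa$, so by \ref{ass:growth} these jumps have total rate at most
$NK(\kappa+1)$. The right side of \eqref{eq:doob} is therefore at most
$4TK(\kappa+1)/N$. Apply the Cauchy--Schwarz inequality and sum over
$\by\in I_\kappa$.
\end{proof}

\subsection{Proving convergence via stability}

The following estimate is deterministic. Its proof is in \S\ref{sec:overlap}.

\begin{proposition}[Stability]\label{prop:stability}
Let $u,v:\R_+\to\Mp$ be any c\`adl\`ag paths, let $T>0$ and $\kappa\in\N$, and put
$R\coloneqq R_{\kappa,T}(u)+R_{\kappa,T}(v)$. Then
\[
\sup_{t\le T}\tv{u(t)-v(t)}
\le e^{KT}\Big(\tv{u(0)-v(0)}+\pair{v(0)}{1-w_\kappa}+(\kappa+1)R\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
\emph{Existence.} For each $n\in\N$, Lemma~\ref{lem:residual} provides an
$N\ge n$ and a sample path $u^n$ of $\Pi^N$ with $R_{n,n}(u^n)\le1/n$. These
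deterministic paths satisfy $u^n(0)\to\nu$ and $R_{\kappa,T}(u^n)\to0$ for all
$\kappa$ and $T$. By Proposition~\ref{prop:stability},
\[
\limsup_{n,n'\to\infty}\ \sup_{t\le T}\tv{u^n(t)-u^{n'}(t)}
\le e^{KT}\pair{\nu}{1-w_\kappa}
\]
for every $\kappa$, so the left side is zero by \eqref{eq:tail}. As $\Mp$ is
complete, $u^n$ converges locally uniformly to a c\`adl\`ag path $v$ in $\Mp$ with
$v(0)=\nu$. Since $F_\by$ is bounded and continuous,
$\hat u^n_\by(t)\to\hat v_\by(t)$, and hence $v_\by=\hat v_\by$ for every $\by$.
In particular all coordinates of $v$ are continuous, so $v$ is continuous. Then
$F_\by(v(\cdot))$ is continuous, and differentiating $v_\by=\hat v_\by$ gives
\eqref{eq:ode}.

\emph{Uniqueness.} Any solution $u$ has continuous coordinates and is therefore
continuous. Integrating \eqref{eq:ode} shows that its residuals vanish. So
Proposition~\ref{prop:stability} gives
$\sup_{t\le T}\tv{u(t)-v(t)}\le e^{KT}\pair{\nu}{1-w_\kappa}$ for all $\kappa$ and
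$T$, and $u=v$ by \eqref{eq:tail}.

\emph{Convergence.} Apply Proposition~\ref{prop:stability} to $u=\Pi^N$ and $v$,
take expectations, and use Lemma~\ref{lem:residual}. This is \eqref{eq:bound}.
Letting $N\to\infty$ and then $\kappa\to\infty$ shows that its left side tends to
zero. Locally uniform convergence in probability implies convergence in
distribution in the Skorohod space.
\end{proof}

\subsection{Evolution of the overlap}\label{sec:overlap}

Fix $\kappa$ and write $w\coloneqq w_\kappa$. The generator of one lineage in the
field $\mu$ is
\[
Q_\mu f(\by)\coloneqq\sum_{\bh\in\jumps}q_\bh(\by,\mu)\big[f(\by+\bh)-f(\by)\big].
\]
If $f$ has finite support, then so does $Q_\mu f$, and rearranging a finite sum
gives
\begin{equation}\label{eq:dual}
\sum_{\by\in S}f(\by)F_\by(\mu)=\pair{\mu}{Q_\mu f}.
\end{equation}
For $0\le f\le w$ and $\mu,\mu'\in\Mp$ we have the pointwise bounds
\begin{align}
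|Q_\mu f-Q_{\mu'}f|&\le K\tv{\mu-\mu'},\label{eq:Q1}\\
Q_\mu f&\ge-K\kappa f,\label{eq:Q2}\\
Q_\mu w&\ge-K(1-w).\label{eq:Q3}
\end{align}
The first follows from \ref{ass:lip}. The other two hold outside $I_\kappa$, where
$f=w=0$ and the left sides are non-negative. At $\by\in I_\kappa$ the total jump
rate is at most $K(\by_\bullet+1)\le K\kappa$, by \ref{ass:growth}. A jump lowers
$f$ by at most $f(\by)$, which gives \eqref{eq:Q2}. It lowers $w$ by at most
$1/(\kappa+1)$, and $(\by_\bullet+1)/(\kappa+1)=1-w(\by)$, which gives
\eqref{eq:Q3}.

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
We work on $[0,T]$ and mostly suppress the time argument. Let
$c\coloneqq u\wedge v$ be the overlap. By \eqref{eq:tv},
\begin{equation}\label{eq:phi}
\Phi\coloneqq1-\pair{c}{w}=\tv{u-v}+\pair{c}{1-w}.
\end{equation}
Since $\Phi$ may jump, we differentiate instead the Lipschitz function
\[
\hat\Phi\coloneqq1-\sum_{\by\in I_\kappa}w(\by)\,(\hat u_\by\wedge\hat v_\by).
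\]
Put $r_\by\coloneqq|u_\by-\hat u_\by|+|v_\by-\hat v_\by|$. Then
$|c_\by-\hat u_\by\wedge\hat v_\by|\le r_\by$ and
$\sum_{\by\in I_\kappa}r_\by\le R$, so
\begin{equation}\label{eq:compare}
\Phi\le\hat\Phi+R,\qquad\hat\Phi(0)=\Phi(0).
\end{equation}

For almost every $t$, the derivative of $\hat u_\by\wedge\hat v_\by$ is $F_\by(u)$
if $\hat u_\by<\hat v_\by$, and $F_\by(v)$ otherwise. This includes ties, because
the derivatives of two Lipschitz functions agree almost everywhere on the set
where the functions agree. Fix such a $t$ and split $w=f+g$, where
\[
f(\by)\coloneqq w(\by)\ind\{\hat u_\by<\hat v_\by\},\qquad
g(\by)\coloneqq w(\by)\ind\{\hat u_\by\ge\hat v_\by\}.
\]
By \eqref{eq:dual},
\begin{align*}
-\hat\Phi'&=\pair{u}{Q_uf}+\pair{v}{Q_vg}\\
&=\pair{c}{Q_uw}+\pair{c}{Q_vg-Q_ug}+\pair{u-c}{Q_uf}+\pair{v-c}{Q_vg}.
\end{align*}
The measures $c$, $u-c$ and $v-c$ are non-negative and have mass at most one.
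Apply \eqref{eq:Q3} to the first term, \eqref{eq:Q1} to the second, and
\eqref{eq:Q2} to the last two. This yields
\[
\hat\Phi'\le K\pair{c}{1-w}+K\tv{u-v}
+K\kappa\big(\pair{u-c}{f}+\pair{v-c}{g}\big).
\]
By \eqref{eq:phi}, the first two terms sum to exactly $K\Phi$. Where $f(\by)>0$ we
have $\hat u_\by<\hat v_\by$, and so $u_\by-c_\by=(u_\by-v_\by)^+\le r_\by$.
Likewise $v_\by-c_\by\le r_\by$ where $g(\by)>0$. The last term is thus at most
$K\kappa\sum_\by w(\by)r_\by\le K\kappa R$. With \eqref{eq:compare} we conclude
that, almost everywhere,
\[
\hat\Phi'\le K\Phi+K\kappa R\le K\big(\hat\Phi+(\kappa+1)R\big).
\]
Hence $e^{-Kt}\big(\hat\Phi(t)+(\kappa+1)R\big)$ is non-increasing on $[0,T]$, and
\[
\tv{u(t)-v(t)}\le\Phi(t)\le\hat\Phi(t)+R
\le e^{Kt}\big(\Phi(0)+(\kappa+1)R\big).
\]
Finally, $\Phi(0)\le\tv{u(0)-v(0)}+\pair{v(0)}{1-w}$ by \eqref{eq:phi}, because
$c(0)\le v(0)$.
\end{proof}

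This completes the proof of Theorem~\ref{thm:conv}.

\subsection{Convergence of the focal processes}

With the theorem in hand, the usual coupling through common Poisson noise gives
the corollary.

\begin{proof}[Proof of Corollary~\ref{cor:focal}]
Let $N\ge k$. The vector $(\bZ^N_j(0))_{j\le k}$ is a sample without replacement
from $N$ states with empirical distribution $\nu^N$. Comparing it with a sample
with replacement, we can couple $\bZ^N(0)$ to $(\bZ^\infty_j(0))_{j\le k}$ so that
the first $k$ coordinates agree, except with probability at most
$\binom k2/N+k\tv{\nu^N-\nu}$.

Independently of these states, take independent Poisson point processes
$\xi_{j,\bh}$, $j\in[N]$, $\bh\in\jumps$, of unit intensity on $(0,\infty)^2$. At a
point $(t,a)$ of $\xi_{j,\bh}$, let $\bZ^N_j$ jump by $\bh$ if
$a\le q_\bh(\bZ^N_j(t-),\Pi^N(t-))$. For $j\le k$, let $\bZ^\infty_j$ jump by $\bh$
if $a\le q_\bh(\bZ^\infty_j(t-),v(t))$. As in Section~\ref{sec:theory},
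\ref{ass:growth} excludes explosion, so this constructs processes with the
required laws.

Suppose the two $k$-tuples agree at time $0$ but not throughout $[0,T]$. Their
first disagreement is then caused by a point $(t,a)$ of some $\xi_{j,\bh}$, with
$j\le k$ and $t\le T$, such that $a$ lies between
$q_\bh(\bZ^N_j(t-),\Pi^N(t-))$ and $q_\bh(\bZ^N_j(t-),v(t))$. These thresholds are
predictable, so the expected number of such points is the expected total area
between them. By \ref{ass:lip}, the probability of any disagreement on $[0,T]$ is
therefore at most
\[
\frac1N\binom k2+k\tv{\nu^N-\nu}
+kKT\,\E\Big[\sup_{t\le T}\tv{\Pi^N(t)-v(t)}\Big],
\]
which tends to zero by Theorem~\ref{thm:conv}. Since $T$ is arbitrary, convergence
in $D(\R_+,S^k)$ follows. Lastly, the rates and the initial law are invariant
under relabelling the lineages, so $\bZ^N_1(t)$ has law $\E[\Pi^N(t)]$. This
converges to $v(t)$, which is thus the law of $\bZ^\infty_1(t)$.
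\end{proof}

\section{Discussion}\label{sec:discussion}

The proof of Theorem~\ref{thm:conv} involves no stochastic process other than
$\bZ^N$, and its only probabilistic estimate is \eqref{eq:doob}. Compared with
\citet{DeWitt2023}, it does without the Markov mapping theorem, the Yule-type
system and its law of large numbers, the frozen system, the tightness criteria,
and the convergence theory of martingale problems. It also needs neither the
semigroup analysis of \citet{Barbour2008,Barbour2012} nor the fixed point argument
and independent copies of the coupling method. In particular, uniqueness for the
linear forward equation with unbounded rates is not an input.

The argument also settles two points that the original proof leaves implicit.
First, the frozen system is described there both as $\bZ^N$ with its large
lineages stopped and as a Markov chain driven by its own empirical measure. These
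generally differ once a lineage has been frozen, since that lineage affects the
rates of the others, and reconciling them takes a further estimate. Here the
feedback through the field is the term $\pair{c}{Q_vg-Q_ug}$. Second, uniqueness
is argued there for the finite, frozen equation.
Proposition~\ref{prop:stability} gives it for the infinite system. Indeed, letting
$\kappa\to\infty$ shows that solutions with arbitrary initial values satisfy
$\tv{u(t)-v(t)}\le e^{Kt}\tv{u(0)-v(0)}$.

We have not tried to optimize \eqref{eq:bound}. If $\nu$ has a finite mean, then
$\pair{\nu}{1-w_\kappa}=O(1/\kappa)$, and taking $\kappa$ of order $N^{1/(2D+5)}$
bounds the error by a multiple of $\tv{\nu^N-\nu}+N^{-1/(2D+5)}$. Under their
hypotheses, \citet{Barbour2008,Barbour2012} reach $N^{-1/2}$ up to logarithmic
factors. Finally, \eqref{eq:Q1} relies on the constant in \ref{ass:lip} being
independent of $\by$. The extension to rates that grow with the mean of the field,
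which \citet{DeWitt2023} pose as a problem, is not addressed here.

\end{document}
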